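\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sW}{\mathcal W}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\overline{\Q_\ell}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Alt}{\mathsf A}
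\newcommand{\Ree}{{}^2G_2}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Swan}{\mathsf{Swan}}

\begin{document}
\title[Rigid local systems with finite monodromy]{Rigid local systems with finite monodromy: from the Conway group $\Co_3$ to a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the geometric monodromy group of the rigid local system attached to the sums $\sum_x\psi(f(x)+tx)\chi(x)$, in every characteristic $p$, for every nontrivial character $\chi$ and every polynomial $f$ of degree at least $3$ and prime to $p$. The group is finite for exactly six families of polynomials. The only sporadic group which occurs is $\Co_3$, and it occurs only for the polynomials found by Katz, Rojas-Le\'on and Tiep.
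\end{abstract}

\tableofcontents

\section*{Introduction}
Katz, Rojas-Le\'on and Tiep \cite[Theorem 4.2]{KRT} showed that the local system $\sF(f,\chi)$ of the sums $\sum_x\psi(f(x)+tx)\chi(x)$ has monodromy group $\Co_3$ when $p=3$, $\chi$ is quadratic and $f=x^{23}+sx^5$. We find the geometric monodromy group for all $p$, all $f$ of degree $D\ge3$ prime to $p$, and all nontrivial $\chi$ (Theorem \ref{main}). The finite groups which occur are the images of $\Sp_{2n}(q)$ and of odd-dimensional $\SU_n(q)$ in Weil representations, $\Alt_{2q}$, $\Ree(q)$, $\Sp_6(2)$ and $\Co_3$, and we find all the polynomials that give each of them. The infinite groups are $\SL_D$, $\mu_p\times\SL_D$, $\SO_D$ and $G_2$.

Section 1 collects general properties of $\sF(f,\chi)$, and Section 2 shows how to compare two polynomials through the local monodromy at $\infty$. Section 3 gives the examples with finite monodromy. Section 4 lists the possible finite groups, using the classification of finite simple groups. Section 5 recovers $f$ from the group. The main theorem is stated and proved in Section 6.

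The closest earlier work is the book \cite{KT} of Katz and Tiep. It settles the case of a monomial $f$, and the case of families in which the coefficients of a given set of monomials vary independently; see also \cite{KT-Mom} and \cite{GC-RL}. Those results rely on a torus symmetry which an individual polynomial lacks. For general $f$, Katz and Tiep \cite{KT-Airy} study primitivity and tensor decompositions, as tools for a later determination of the groups. For trivial $\chi$, which we do not treat, the basic reference is \v Such \cite{Such}.

\section{The basic set up, and general results}
Let $p\ne\ell$ be primes, $k=\overline{\F_p}$, and $\psi$ a nontrivial additive character of $\F_p$. Characters are extended to larger finite fields by the trace or the norm, and $\chi_2$ is the quadratic character. A polynomial is {\it reduced} if all its exponents are prime to $p$. By Artin--Schreier reduction we lose nothing in considering only these. Throughout, $f\in k[x]$ is reduced of degree $D\ge3$, $\chi$ is a {\bf nontrivial} multiplicative character, and $\sF(f,\chi)$ is the Fourier transform of $\sL_{\psi(f)}\otimes\sL_\chi$. Its trace function over a large enough finite field $E$ is
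$$t\mapsto-\sum_{x\in E^\times}\psi(f(x)+tx)\chi(x).$$
All isomorphisms of sheaves are geometric. We write $G$ for the geometric monodromy group, $V$ for its given representation, $\varphi$ for the character of $V$, and $Z$ for the center of $G$.

By \cite[\S1]{KRT}, $V$ is irreducible and primitive of dimension $D$. As a representation of $I(\infty)$, the Galois group of $K=k((1/t))$, it is $V_0\oplus W$, where $V_0=\sL_{\overline\chi}$ and $W$ has all slopes $D/(D-1)$. So $W$ is irreducible, and $V_0$, $W$ are the only nonzero proper submodules. Let $I=P\rtimes C$ be the (finite) image of $I(\infty)$, where $P$ is the image of wild inertia $P(\infty)$ and $C=\langle c\rangle$. Let $R=I^{D/(D-1)}$ be the last nontrivial ramification group. Then $V^R=V_0$ and $P\cap Z=1$. As $\A^1$ has no tame covers, the conjugates of $P$ generate a dense subgroup of $G$. We write
$$D-1=p^am\ \ (p\nmid m),\qquad u^m=t,\qquad\omega(\sigma)=\sigma u/u\ \ (\sigma\in I(\infty)).$$

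\begin{lem}\label{local}
The group $R$ is central in $P$, and is isomorphic to the additive group of $\F_p(\mu_m)$ with $I(\infty)$ acting through $\omega^{-1}$. It has $m$ eigenspaces $H_1,\ldots,H_m$ in $W$. They are permuted cyclically by $c$, and each is an irreducible $P$-module of dimension $p^a$. In particular $p^{2a}|R|$ divides $|P|$.
\end{lem}
\begin{proof}
Let $R=I_i$ in the lower numbering, and let $\theta$ be the tame character of $I$ given by a uniformizer. By \cite[IV, \S2]{Ser}, $R$ is central in $P$, and $I_j/I_{j+1}$ embeds in $k$ with $I$ acting through $\theta^j$. So $|C|$ divides $j(|I_j|-|I_{j+1}|)$, and
$$|I|\cdot D/(D-1)=|I_1|+\cdots+|I_i|\equiv i\pmod{|C|}.$$
Since $\theta^{|I|/m}=\omega^{-1}$, we get $\theta^{ip^a}=\omega^{-1}$. Thus $R$ is an $\F_p(\mu_m)$-vector space with the stated action. Its characters in $W$ form one orbit, of length $m$, and generate its dual, so the space has dimension one. The stabilizer of $H_i$ is irreducible on $H_i$ and contains $P$ with index prime to $p$. As $\dim H_i=p^a$, $P$ is irreducible on $H_i$.
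\end{proof}

The groups $I(\infty)$ and $\pi_1(\A^1_k)$ have cohomological dimension one, so their homomorphisms lift through surjections with finite kernel. If $\hat G\to G/Z$ is such a surjection, with kernel of order prime to $p$, we lift $I(\infty)\to G/Z$ and regard $P$ as a subgroup of $\hat G$. The idea of the next lemma is used in \cite{KT-GAFA} and \cite[\S2]{AKNOT}.

\begin{lem}\label{dim}
\begin{enumerate}[\rm(i)]
\item Let $\Phi$ be a representation of $G$, or of a group $\hat G$ as above, in characteristic $\ne p$. If $R$ acts nontrivially, then $\dim\Phi\ge D-1+\dim\Phi^R$.
\item An irreducible $\Ql$-representation of $G$ of dimension $<D-1$ is some $\sL_{\psi(bt)}$. In particular, linear characters of $G$ have order dividing $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) All slopes of $\Phi/\Phi^R$ are $D/(D-1)$, and its Swan conductor is an integer. (ii) A part of slope $s$ and rank $d$, with $1<s\le D/(D-1)$, has $ds\ge d+1$ and so $d\ge D-1$. Hence all slopes are $\le1$, and the Fourier transform is punctual.
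\end{proof}

\begin{lem}\label{field}
\begin{enumerate}[\rm(i)]
\item $V$ is self-dual if and only if $\chi=\chi_2$ and $f$ is odd. In that case $p$ and $D$ are odd, $G\le\SO_D$ and $Z=1$.
\item If $G$ is finite, then $\Q(\chi)\subseteq\Q(\varphi)\subseteq\Q(\chi,\zeta_p)$. The automorphism fixing $\chi$ and sending $\psi$ to $\psi^b$ fixes $\varphi$ if and only if $bf(x/b)=f(x)$.
\item Self-duality, and for finite $G$ the field $\Q(\varphi)$, are unchanged by restriction to an irreducible normal subgroup.
\item Let $G$ be finite and $r\ne p$ a prime. The composition factors of $V$ modulo $r$ depend only on $f$ and the $r'$-part of $\chi$. One of them is trivial if $\chi$ has $r$-power order.
\end{enumerate}
\end{lem}
\begin{proof}
By Fourier inversion, $\sF(f,\chi)$ determines $f$ and $\chi$. Its dual is $\sF(-f(-x),\overline\chi)$, and its conjugate under $\sigma$ is $\sF(bf(x/b),\chi^\sigma)$ if $\psi^\sigma=\psi^b$. This gives (ii) and, with Lemma \ref{dim}(ii), also (i). If a dual or conjugate of $V$ agrees with $V$ on an irreducible normal subgroup, it is $V\otimes\lambda$ for a linear character $\lambda$ of $G$. Comparing the one-dimensional $I$-submodules gives $\lambda|_P=1$, so $\lambda=1$, whence (iii). For (iv), a finite $G$ and its character are independent of $\ell$ by Chebotarev, so take $\ell=r$ and reduce $\sL_\chi$ modulo $\ell$. If the reduction is trivial, the point $x=0$ contributes a constant subsheaf.
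\end{proof}

\begin{prop}\label{structure}
One of the following holds.
\begin{enumerate}[\rm(a)]
\item $G$ is infinite, and $G^0$ is an irreducible simple algebraic group.
\item $G$ is finite, with an irreducible quasisimple normal subgroup $L$, and $S\le G/Z\le\Aut(S)$ for $S=L/Z(L)$.
\item $p=2$, $D=3$, $\chi^3=1$ and $G=\SU_3(2)$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $G$ preserves a decomposition $V=A_1\otimes\cdots\otimes A_n$ with $n\ge2$ and $\dim A_i\ge2$, possibly permuting the factors. As $n<D-1$, Lemma \ref{dim} shows that $R$ does not permute them. As $p\nmid\dim A_i$, the projective action of $R$ on $A_i$ is diagonalizable. So the line $V^R$ is spanned by a pure tensor $v_1\otimes\cdots\otimes v_n$. Then $\sum_iv_1\otimes\cdots\otimes A_i\otimes\cdots\otimes v_n$ is an $I$-submodule strictly between $V_0$ and $V$, which is impossible.

Since $V$ is also primitive, every noncentral normal subgroup is irreducible. The group $G^0$ is semisimple by \cite[1.3.9]{De}, so we have (a) if $G$ is infinite. Let $G$ be finite, and $N/Z$ a minimal normal subgroup of $G/Z$. If it is nonabelian, we have (b). Otherwise $D=r^n$ for a prime $r\ne p$, $N/Z\cong\F_r^{2n}$, and $G/N$ embeds in $\Sp_{2n}(r)$. As $P\cap N=1$, Lemma \ref{dim} gives $r^n-1\le2n$, so $D\le4$.

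If $D=4$, then $p=3$ or $5$. For $p=5$ we would have $|R|=25$. For $p=3$ an element of $R$ has $|\varphi|^2=|1+3\zeta_3|^2=7$, whereas nonzero values of $|\varphi|^2$ are powers of $2$ here. So $D=3$ and $p=2$. As $G/N\le\SL_2(3)$ is generated by $2$-elements and $|P|\ge8$, we have $G/N\cong P\cong Q_8$. Hence $G\le\SL_3$ and $G=3^{1+2}_+\rtimes Q_8=\SU_3(2)$. Finally $c^3=1$, so $\chi^3=1$.
\end{proof}

\section{Criteria for comparing polynomials}
Let $\sF(f',\chi')$ be a second such local system of the same rank $D$; primes mark the objects attached to it. We put $\deg0=0$.

\begin{lem}\label{distance}
$\Swan(W\otimes W'^\vee)=D^2-2D+\deg(f-f')$.
\end{lem}
\begin{proof}
By Parseval's identity over all large finite fields, $\sF(f,\chi)\otimes\sF(f',\chi')^\vee$ on $\A^1$ has the same Euler characteristic as $\sL_{\psi(f-f')}\otimes\sL_{\chi/\chi'}$ on $\G_m$. The first is $D^2-2D-\Swan(W\otimes W'^\vee)$, and the second is $-\deg(f-f')$.
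\end{proof}

\begin{lem}\label{twist}
Suppose that $H_1\cong H_1'\otimes\sL_{\psi(g(u))}$ on $P(\infty)$, where $g$ is reduced of degree $j$ and $j/m<D/(D-1)$. If every slope of $\End^0(H_1')$ is $\ge j/m$, then $\deg(f-f')\le j$. If every slope is $>j/m$, for instance if $a=0$, then $\deg(f-f')=j$.
\end{lem}
\begin{proof}
By conjugation, each $H_i$ is the twist of $H_i'$ by a character of slope $j/m$. Compare $W\otimes W'^\vee$ with $\End(W')$. The summands $H_i'\otimes H_h'^\vee$ with $i\ne h$ have slope $D/(D-1)$, which the twist does not change. The $m$ trivial summands acquire slope $j/m$. The slopes of $\End^0(H_i')$ do not increase, and under the strict hypothesis they do not change. Now apply Lemma \ref{distance}.
\end{proof}

\begin{lem}\label{exponents}
Let $J$ be a finite $\F_p$-vector space on which $I(\infty)$ acts through $\mu_m$, let $\delta:P(\infty)\to J$ be an equivariant homomorphism, and let $\lambda$ be a character of $J$. Then $\lambda\circ\delta=\sL_{\psi(g(u))}$ for a unique reduced $g$. If $u^j$ occurs in $g$, then $\omega^{-j}$ is an eigencharacter of $J\otimes k$.
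\end{lem}
\begin{proof}
The character $\lambda\circ\delta$ is invariant under the Galois group of $k((1/u))$, so it extends uniquely to a character of that group of order dividing $p$. By Artin--Schreier theory these characters form the $\mu_m$-module $\bigoplus_{p\nmid j}ku^j$. The dual of $J$ maps equivariantly to this module, with nonzero projection to $ku^j$.
\end{proof}

\begin{cor}\label{abelian}
Suppose that $a=0$, that $P$ and $P'$ are elementary abelian, and that $0<j=\deg(f-f')<D$. Then $\omega^{-j}$ is an eigencharacter of $P\otimes k$ or of $P'\otimes k$.
\end{cor}
\begin{proof}
Write $H_1=\sL_{\psi(g(u))}$ and $H_1'=\sL_{\psi(g'(u))}$. By Lemma \ref{distance} we may number the $H_i'$ so that $\deg(g-g')<D$. Then $\deg(g-g')=j$ by Lemma \ref{twist}, and Lemma \ref{exponents} applies.
\end{proof}

\section{Theorems of finite monodromy}
From now on $q$ is a power of $p$. We begin with the known cases. The first three follow from \cite[Theorems 10.2.6, 10.2.7, 11.2.3]{KT} on rescaling $x$ and specializing parameters; for monomials, finiteness goes back to Kubert \cite[\S4]{Ka-RLSA}. The fourth is \cite[Theorem 4.2]{KRT}.
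\begin{enumerate}
\item[(K1)] If $p$ is odd, $\chi=\chi_2$ and $f=\sum_{i=0}^na_ix^{(q^i+1)/2}$ with $a_n\neq0$, then $G$ lies in the image of $\Sp_{2n}(q)$ in a Weil representation.
\item[(K2)] If $n\ge3$ is odd, $\chi^{q+1}=1$ and $f=\sum_{i\le n,\ i\text{ odd}}a_ix^{(q^i+1)/(q+1)}$ with $a_n\ne0$, then $G$ lies in the image of $\SU_n(q)$ in a Weil representation.
\item[(K3)] If $p=3$, $\chi=\chi_2$ and $f=a_7x^7+a_5x^5+a_1x$ with $a_7\ne0$, then $G\le\Sp_6(2)$.
\item[(K4)] If $p=3$, $\chi=\chi_2$ and $f=a_{23}x^{23}+a_5x^5+a_1x$ with $a_{23}\ne0$, then $G=\Co_3$.
\end{enumerate}
The next theorem extends the case $f=x^{2q-1}$ of \cite{GKT}.

\begin{thm}\label{alt}
Let $p$ and $D$ be odd. Then $\sF(f,\chi)\cong h_\star\Ql/\Ql$ for some finite \'etale cover $h$ of $\A^1$ if and only if $\chi=\chi_2$ and
\begin{equation}\label{altf}
f=a_0x+x^{-1}\Bigl(\sum_{i=1}^na_ix^{p^i}\Bigr)^2,\qquad a_n\ne0.
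\end{equation}
\end{thm}
\begin{proof}
For $x\ne0$, the inverse Fourier transform of $h_\star\Ql/\Ql$ is given by the sums $\sum_y\psi(-xh(y))$. Put $q=p^n$, and consider the \'etale map
\begin{equation}\label{alth}
h(y)=\tfrac14y^{2q}+\sum_{i=1}^na_i^{1/p^i}y^{q/p^i}-a_0.
\end{equation}
With $A(x)=\sum_{i\ge1}a_ix^{p^i}$, the reduced form of $xh(y)$ in $y$ is $\frac14x^{1/q}y^2+A(x)^{1/q}y$, up to the constant $-a_0x$. Completing the square, the sum is a Gauss sum times $\chi_2(-x)\psi(a_0x+A(x)^2/x)$. This proves sufficiency.

Conversely, the cover is connected and has Euler characteristic $1$, because $\sF(f,\chi)$ is irreducible with Euler characteristic $0$. So $h$ is a polynomial $\sum h_jy^j$, of even degree $D+1$. The inverse transform has rank one at every $x\ne0$, so the reduced form of $xh(y)$ has degree $2$ for all $x\neq0$. Its coefficient of $y^j$ is $\sum_i(h_{jp^i}x)^{1/p^i}$. Hence only the $y^{p^i}$ and one monomial $y^{2q}$ occur in $h-h_0$. An affine change of $y$ brings $h$ to the form \eqref{alth}.
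\end{proof}

The local systems in the next theorem are due to Gross \cite{Gross}. Katz \cite{Ka-ERS} studied their Fourier transforms and conjectured a closed formula for them, which we do not use.

\begin{thm}\label{reeexists}
Let $p=3$ and $q=3q_0^2$, where $q_0=3^n$ and $n\ge0$. There is a reduced polynomial $\mathsf R_q$ of degree $D=q^2-q+1$ such that $\sF(\mathsf R_q,\chi_2)$ has monodromy group $\Ree(q)$.
\end{thm}
\begin{proof}
By \cite{Gross}, the Deligne--Lusztig curve of $\Ree(q)$ is a $\Ree(q)$-cover of $\mathbb P^1$, unramified over $\G_m$. The inertia group at $0$ is cyclic of order $e=q+1-3q_0$. The inertia group at $\infty$ is a Borel subgroup $B=U\rtimes T$, and its last ramification group $Z(U)$ has slope $(q+3q_0+1)/(q(q-1))$. Pulling back by $t\mapsto t^e$ gives a connected \'etale cover of $\A^1$, with inertia group $B$ and largest slope $D/(D-1)$.

By \cite{Ward}, $\Ree(q)$ has a rational irreducible character of degree $D$. On $B$ it is the sum of the quadratic character of $T$ and an irreducible character in which $Z(U)$ has no fixed vector. By stationary phase \cite{Lau}, the corresponding local system is the Fourier transform of $\sL_{\chi_2}\otimes\sL$, with $\sL$ lisse of rank one on $\A^1$ and of Swan conductor $D$. The order of $\sL$ is a power of $3$. The automorphism $\zeta\mapsto\zeta^4$ of the $3$-power roots of unity fixes $\psi$ and our character, so $\sL^{\otimes4}\cong\sL$. Thus $\sL=\sL_{\psi(\mathsf R_q)}$ for a reduced polynomial $\mathsf R_q$.
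\end{proof}

\section{The possible finite monodromy groups}
We first recall the structure of three representations of degree $D$ \cite{Ger,Ward}:
\begin{itemize}
\item a Weil representation of $\Sp_{2n}(q)$, with $q$ odd and $D=(q^n+1)/2$;
\item a Weil representation of $\SU_n(q)$, with $n$ odd and $D=(q^n+1)/(q+1)$;
\item the representation of $\Ree(q)$ used above, with $D=q^2-q+1$.
\end{itemize}
In the first two cases let $M$ be the natural module, $\Lambda$ a maximal totally isotropic subspace, $Q$ its stabilizer, and $J$ the group of elements acting trivially on $\Lambda^\perp$. In the third let $Q=B$ and $J=Z(U)$. In each case the representation is the sum of a $Q$-stable line, fixed by every $p$-element of $Q$, and of $m$ eigenspaces of $J$ of dimension $p^a$. These eigenspaces are irreducible for $O_p(Q)$, and $J$ consists of the elements of $O_p(Q)$ acting on each of them as a scalar.

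\begin{thm}\label{groups}
If $G$ is finite, then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $p$ is odd, $\chi=\chi_2$, $D=(q^n+1)/2$, and $G$ is the image of $\Sp_{2n}(q)$ in a Weil representation.
\item $n\ge3$ is odd, $\chi^{q+1}=1$, $D=(q^n+1)/(q+1)$, and $G$ is the image of $\SU_n(q)$ in a Weil representation.
\item $p=3$, $\chi=\chi_2$, $D=q^2-q+1$ and $G=\Ree(q)$, with $q\ge3$.
\item $\chi=\chi_2$, $f$ is as in \eqref{altf} with $p^n\ge5$, and $G=\Alt_{2p^n}$.
\item $p=3$, $\chi=\chi_2$, and $(D,G)=(7,\Sp_6(2))$ or $(23,\Co_3)$.
\end{enumerate}
In {\rm(a)--(c)}, apart from $\SU_3(2)$, we can choose $Q$ so that $I\le Q$, $P\le O_p(Q)$, $R\le J$, and the $H_i$ are the eigenspaces of $J$ in $W$.
\end{thm}
\begin{proof}
We may assume that we are in case (b) of Proposition \ref{structure}. The order of $Z(L)$ divides $D$, so it is prime to $p$. The Landazuri--Seitz bounds and the list of outer automorphism groups \cite[Tables 5.1.A, 5.3.A]{KL} give $|\Out(S)|\le(D-1)^2$. So $G/LZ$ is abelian by Lemma \ref{dim}(ii). Hence $G/L$ is nilpotent, and therefore a $p$-group. In particular $C\le L$. We use Lemma \ref{field}(iii) without comment. Degrees and fields of small characters are taken from \cite{ATLAS,HM}, and degrees in defining characteristic from \cite{Lu2}.

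\smallskip
(A) {\it We have $m>1$.} Otherwise $D=p^a+1$, and a generator of $R$ is a scalar multiple of a complex reflection of order $p$. The conjugates of this reflection generate an irreducible reflection group with almost simple central quotient. It is not real, since $p$ and $D$ are not both odd. By \cite{ST} it is $G_{24}$ or $G_{27}$ ($p=2$, $D=3$), $G_{32}$ ($p=3$, $D=4$), or $G_{33}$ ($p=2$, $D=5$). In the first two cases $\Q(\varphi)$ is not a cyclotomic field, against Lemma \ref{field}(ii). In the other two, $\Q(\varphi)=\Q(\zeta_3)$, so $\chi$ has order $2$, respectively $3$. By Lemma \ref{field}(iv), $\Sp_4(3)$ would have a nontrivial representation of dimension $\le3$ in characteristic $2$, respectively $\PSp_4(3)$ one of dimension $\le4$ in characteristic $3$. Neither exists.

Hence $R=[R,C]\le L$, and Lemma \ref{local} gives the following test.
\begin{equation}\label{test}
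\begin{gathered}
p\nmid D,\quad m>1,\quad S\text{ has an element of order }m,\\
p^{2a}\,|\F_p(\mu_m)|\ \text{ divides }\ |G/Z|.
\end{gathered}
\end{equation}

\smallskip
(B) {\it $S$ is of Lie type in characteristic $p$.} (The groups $\Sp_4(2)'$, $G_2(2)'$, $\Ree(3)'$ and ${}^2F_4(2)'$ are left to the later steps.) Here $L$ is a quotient of the simply connected group $\hat S$. All characters of $\SL_2(2^n)$ are real, so that group is excluded by Lemma \ref{field}(i).

We claim that, unless $S=\PSL_2(q)$, the line $V_0$ is stable under a Borel subgroup $B=U\rtimes T$ of $L$ with $R\le U$. By the Borel--Tits theorem \cite[\S3.1]{GLS}, $I$ normalizes a parabolic subgroup $Q_1$ of $L$ with $R\le O_p(Q_1)$. If $N_G(Q_1)$ is reducible, it stabilizes $V_0$. If it is irreducible, then $O_p(Q_1)$ acts through linear characters, because $p\nmid D$. Then $V_0$ is an eigenspace of $O_p(Q_1)$, and its stabilizer has index $D$ in $N_G(Q_1)$. Either way the stabilizer $L_0$ of $V_0$ in $L$ contains a Sylow $p$-subgroup $U$ of $Q_1$, which is one of $L$. By Tits' lemma \cite[(1.6), (2.6)]{Sei}, every overgroup of $U$ in $L$ is normalized by $B$. If $B$ moves $V_0$, then $N_G(L_0)$ is irreducible, so $L_0$ is abelian by Clifford's theorem. Then $U$ is abelian and $S=\PSL_2(q)$. This proves the claim.

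In that situation $L_0$ is parabolic. Its character $\theta$ on $V_0$ is nontrivial on $C$, hence on $T$. If moreover $U=[U,T]$, then $V^U=V_0$. By Harish-Chandra theory $\theta|_T$ is then invariant under the Weyl group.

$\bullet$ Suppose that $\hat S$ is untwisted over $\F_q$, and is not $\Sp_{2n}(q)$ with $q$ odd. Every root $\alpha$ maps $T$ onto $\F_q^\times$, and $q>2$ since $T\ne1$. So $U=[U,T]$, and the subgroups $[T,s_\alpha]=\alpha^\vee(\F_q^\times)$ generate $T$. Hence $\theta|_T=1$, a contradiction. The same contradiction arises for ${}^2B_2(q)$ and ${}^2F_4(q)$ with $q\ge8$, where $T$ has odd order and is inverted by the Weyl group.

In the remaining cases $G/LZ$ is cyclic. So an invariant character of $\hat S$ extends to a group $\hat G$ to which Lemma \ref{dim}(i) applies. We use the smallest degrees as given in \cite{TZ,Lu1}.

$\bullet$ For ${}^2D_n(q)$ with $n\ge4$, ${}^3D_4(q)$ and ${}^2E_6(q)$, the smallest nontrivial character is a unipotent character in the principal series, of degree $d$ divisible by $p$. It has $U$-fixed vectors, so Lemma \ref{dim} gives $D\le d$. Thus $D=d$, contrary to $p\nmid D$.

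$\bullet$ For $\Sp_{2n}(q)$ with $q$ odd, Lemma \ref{dim} gives $D\le(q^n+1)/2$. So $V$ is a Weil representation, $\Q(\varphi)\subseteq\Q(\zeta_p)$ and $\chi=\chi_2$. If $D=(q^n-1)/2$, then Lemma \ref{field}(iv) with $r=2$ contradicts the Landazuri--Seitz bound. (The exception $\SL_2(9)$ to that bound has $m=1$.)

$\bullet$ For $\SU_n(q)$, Lemma \ref{dim} applied to the unipotent Weil character shows that $V$ is a Weil representation. As $p\nmid D$, we have $D=(q^n-(-1)^n)/(q+1)$. Also $\Q(\varphi)\subseteq\Q(\zeta_{q+1})$, so $\chi^{q+1}=1$. Suppose that $n$ is even. Then $V^U=0$, which is impossible for $q>2$, where $U=[U,T]$. For $q=2$ we have $n\ge6$ by (A), and Lemma \ref{field}(iv) with $r=3$ contradicts the Landazuri--Seitz bound.

$\bullet$ For $\Ree(q)$ with $q\ge27$, Lemma \ref{dim} gives $D=q^2-q+1$. The character is rational, so $\chi=\chi_2$.

We are left with the three representations described before the theorem. Choose $Q$ to contain a Sylow $p$-subgroup containing $R$. The $Q$-stable line is then $V^R=V_0$, so $Q=L_0$ is normalized by $I$. Since $I$ is transitive on the $m$ eigenspaces of $J$ in $W$, and $p\nmid m$, the normal subgroup $P$ stabilizes each of them. Thus $P$ centralizes $J$, which contains a long root subgroup, and so $P$ induces no nontrivial automorphism of $\F_q$. The automorphism $x\mapsto x^q$ of $\SU_n(q)$, for $p=2$, is excluded because it sends $V$ to its dual. Hence $P\le C_Q(J)Z$. The $p$-elements of this group lie in $O_p(Q)Z$, and both $P$ and $O_p(Q)$ act trivially on $V_0$. So $P\le O_p(Q)$ and $G=L$. The remaining assertions follow from Lemma \ref{local}.

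\smallskip
(C) {\it $S=\Alt_n$ with $n\ge7$.} The permutation representation gives $D\le n$. If $V$ is the deleted permutation module, it is self-dual. Then $p$ and $D$ are odd, $G=\Alt_n$, and Theorem \ref{alt} gives (d). Otherwise $n=7$ and $D\in\{4,6\}$, or $n\in\{8,9\}$ and $D=8$. The last characters are real of even degree, and \eqref{test} leaves only $L=2.\Alt_7$, $D=4$, $p=7$. There $\Q(\varphi)=\Q(\sqrt{-7})$, so $\chi=\chi_2$ and $2f(x/2)=f(x)$. Thus $f=a_4x^4+a_1x$, and $G\le\SL_2(7)$ by (K1), a contradiction.

\smallskip
(D) {\it $S$ is of Lie type over $\F_s$, with $s=r^e$ and $r\ne p$, and is not covered by {\rm(B)} or {\rm(C)}.} Let $\mathbf G$ be the adjoint algebraic group. The automorphisms of $S$ coming from algebraic automorphisms of $\mathbf G$ act on its Lie algebra. They form a normal subgroup of $\Aut(S)$ with cyclic quotient of order $e$ (or $2e$, in the presence of an exceptional isogeny). The image of $G$ in this quotient has order $\kappa\in\{1,p\}$. Inducing the Lie algebra, we get from Lemma \ref{dim} that
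$$D\le\kappa\dim\mathbf G+1.$$

Let $S=\PSL_2(s)$. If $p=2$, then (A) forces $D=7$, $\kappa=2$ and $s=9$; but $7\nmid|L|$. If $p$ is odd, the Sylow $p$-subgroups of $S$ are cyclic with automizer of order $2$, so $m=2$. Then either $D=3$, or $\kappa=p$ and $D=2p+1$. The latter forces $s=8$ and $p=3$. In that case $V$ is self-dual and $G=\Aut(S)=\Ree(3)$, with $I=B$ by Lemma \ref{local}; this is (c).

If $D=3$, then $L=3.\Alt_6$, $p=5$ and $\Q(\varphi)=\Q(\zeta_3,\sqrt5)$. So $\chi$ has order $3$ or $6$, and $f=a_3x^3+a_1x$, by Lemma \ref{field}(ii). Modulo $3$, $V$ is irreducible and has $\Alt_6$ as a section of its image. This contradicts Lemma \ref{field}(iv), since $\sF(f,\chi_2)$ has monodromy in $\PSL_2(5)$ by (K1).

For the other groups, with $p$ dividing $|S|$, the tables of \cite{TZ,Lu1} leave the following. The possible values of $D$ are in brackets.

$\bullet$ $\Omega_8^+(2)$ [8, 28], $G_2(4)$ [12], ${}^3D_4(2)$ [26], $F_4(2)$ [52], $G_2(3)$ [14]. These characters are real of even degree, against Lemma \ref{field}(i).

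$\bullet$ $\PSL_3(4)$ [6, 8], $\PSU_3(3)$ [6], $\PSU_4(3)$ [6], $G_2(3)$ [27, $p=2$], and $\PSU_4(2)$ with $p=5$. These fail \eqref{test}.

$\bullet$ $\PSU_3(3)$ [7]. Here $p=2$ and $\Q(\varphi)\subseteq\Q(i)$, against Lemma \ref{field}(ii).

$\bullet$ $\PSU_4(3)$ [15], where $p=2$ by \eqref{test}, and $\PSp_6(3)$ [13] with $p=2$. Here $\chi$ has order $3$. But $S$ has no nontrivial linear representation of dimension $<D$ in characteristic $3$, against Lemma \ref{field}(iv).

$\bullet$ $\PSU_6(2)$ [22] with $p=3$. The character is real of even degree.

$\bullet$ $\PSU_5(2)$, $\PSU_6(2)$ with $p\ne3$, $\PSU_7(2)$, $\PSp_6(3)$ with $p\ne2$, $\Sp_8(2)$, $\Sp_6(2)$. Here $G/Z=S$, and Lemma \ref{dim} applies to the natural module. It leaves only $\Sp_6(2)$ with $D=7$. Then $p=3$ by \eqref{test} and $V$ is self-dual, so we have (e).

\smallskip
(E) {\it $S$ is sporadic, or is ${}^2F_4(2)'$.} Let $d$ be the least degree of a nontrivial irreducible character of $L$. If $G=LZ$, then $D\le d+1$ by Lemma \ref{dim}. Otherwise $p=2$, $D\le2d+1$, $V$ is not real, and $L=S$ because outer automorphisms invert the odd part of the multiplier. We discard real characters of even degree, and all real characters if $p=2$. The table lists what remains, with what \eqref{test} would require.

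\begin{center}\small
\begin{tabular}{lll}
$L$ & $D$ & a divisor of $|G/Z|$, or a condition on $m$\\ \hline
$M_{11}$, $2.M_{12}$, $2.M_{22}$ & 10 & $m=9$\\
$M_{11}$, $M_{12}$ & 11 (real) & $3^4$ or $5^3$\\
$6.Suz$ & 12 & $5^5$, $7^{10}$ or $13^{10}$\\
$3.J_3$ & 18 & $5^{16}$ or $19^8$\\
$M_{22}$ (real), $3.M_{22}$ & 21 & $2^8$ (with $G=LZ$), $5^3$, or $m=20$\\
$M_{24}$, $\Co_2$, $\Co_3$ & 23 (real) & $11^3$, or $m=22$\\
${}^2F_4(2)'$ & 26, 27 & $2^{14}$, $13^3$, or $m\in\{25,26\}$\\
$2.Ru$ & 28 & $m=27$\\
$He$ & 51 & $5^5$, or $25\mid m$\\
$3.Suz$ & 66 & $5^6$, $13^6$, or $m=65$\\
$J_3$, $Suz$, $Fi_{24}'$ & 85, 143, 8671 & $7$, $71$, $17^2$ respectively\\
$HN$ & 133 (real) & $11^3$, or $44\mid m$\\
$3.O'N$, $Ru$ & 342, 378 & $p^3$ with $p\ge11$, or $m\ge341$\\
$3.Fi_{24}'$, $J_4$, $Ly$ & 783, 1333, 2480 & $p^3$ with $p\ge17$, or $m\ge148$\\
$B$, $M$ & 4371, 196883 & $7^9$, or $m\ge190$
\end{tabular}
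\end{center}
By the group orders and element orders in \cite{ATLAS}, the only survivor is $\Co_3$ with $m=22$. Then $|\F_p(\mu_{22})|$ divides $|\Co_3|$ and $p\ne23$, so $p=3$. As $V$ is self-dual, we have (e).
\end{proof}

\section{Determination of the polynomials}
We first treat cases (a) and (b) of Theorem \ref{groups}, excluding $\SU_3(2)$. Lift the monodromy to a surjection onto $\hat S=\Sp(M)$ or $\SU(M)$, and let $X\to\A^1$ be the resulting cover. We now regard $I$, $P$, $R$ as subgroups of $\hat S$. Fix a place of $X$ over $\infty$ with inertia group $I$, and let $|\cdot|$ be its absolute value.

Put $N=|\Lambda|$, and $\nu=2$ or $q+1$ in the two cases, so that $N-1=\nu m$. Let $w^\nu=u$ and $\varpi(\sigma)=\sigma w/w$. Let $O_0$ be the set of nonzero isotropic vectors. Let $O_1$ be the set of vectors of norm $1$ in the unitary case, and $O_1=O_0$ in the symplectic case.

\begin{prop}\label{additive}
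There is an $\hat S$-equivariant map $z:O_0\cup O_1\to k[X]^\times$, extended by $z(0)=0$, with the following properties.
\begin{enumerate}[\rm(i)]
\item The cover of $\A^1$ attached to $O_i$ is $\G_m$, with coordinate $z$.
\item $z(v+v')=z(v)+z(v')$ for $v'\in\Lambda$ and $v\in\Lambda\cup(O_1\cap\Lambda^\perp)$.
\item The residue of $wz$ is an isomorphism $\Lambda\cong\F_N$, under which $I(\infty)$ acts through $\varpi^{-1}$.
\end{enumerate}
In the unitary case, all slopes of $\End^0(H_i)$ are $D/(N-1)$, and $|z(v)|=|w|^{-m/N}$ for $v\in O_1\cap\Lambda^\perp$.
\end{prop}
\begin{proof}
{\it Step 1: the covers.} Let $\sW$ be the total Weil representation. Then $\End(\sW)$ is the permutation representation on $M$, and on $O_p(Q)$ the representation $\sW$ is the sum of $\nu$ copies of $W$ and $\nu-1$ trivial characters. By Lemma \ref{distance},
$$\Swan(\End(\sW))=2\nu(\nu-1)D+\nu^2(D^2-2D)=(\nu D-1)^2-1=|M|-1.$$
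So the cover attached to $M\setminus0$ has Euler characteristic $0$. Its components correspond to the $\hat S$-orbits $O$, and their points at infinity to the $I$-orbits. Each $O$ meets both $\Lambda^\perp$ and its complement, so each component has Euler characteristic $\le0$. Hence each is $\G_m$, and $I$ is transitive on $O\cap\Lambda^\perp$ and on $O\setminus\Lambda^\perp$.

Choose coordinates $z$ vanishing at the first of these two points. Then
$$|z(v)|=|t|^{-1/|O\cap\Lambda^\perp|}\quad(v\in O\cap\Lambda^\perp),\qquad|z(v)|=|t|^{1/|O\setminus\Lambda^\perp|}\quad(v\in O\setminus\Lambda^\perp),$$
and the second value does not depend on $O$. For $v\ne v''$ in one $I$-orbit, $|z(v'')/z(v)-1|$ is $1$ if they lie in different $P$-orbits. Otherwise it is less than $1$, and by Herbrand's theorem it is determined by the $I$-orbit and the largest $s$ with $v''\in I^sv$.

The $P$-orbits on $O\setminus\Lambda^\perp$ are the fibres of the map to $M/\Lambda^\perp$, because $P$ preserves these fibres and they have $p$-power size. So we can scale the coordinates so that $z(v)/z(v'')$ has residue $1$ whenever $v,v''\in O_0\cup O_1$ have the same nonzero image in $M/\Lambda^\perp$. Finally, $R$ and $J$ have the same eigenspaces in $\sW$. So they have the same number of orbits on $M$, and hence the same orbits.

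\smallskip
{\it Step 2: a slope in the unitary case.} The element $c$ is transitive on $\Lambda\setminus0$, so it acts as a generator $\gamma$ of $\F_N^\times$. On $O_p(Q)/J=\Hom(\Lambda^\perp/\Lambda,\Lambda)$ it acts as $\gamma/\mu$, with $\mu^{q+1}=1$. For $n\ge5$ this element has order at least $m>\sqrt N-1$. For $n=3$ it is $\gamma^{2-q}$, of order at least $(q^2-1)/3>q-1$. So it lies in no proper subfield, and $O_p(Q)/J$ is an irreducible $\F_p[C]$-module. Thus $P$ maps onto it with a single break $s_1$, which is the slope of $\End^0(H_i)$. Lemma \ref{distance} gives
$$D^2-2D=(m-1)qD+m(q^2-1)s_1,\qquad\text{so}\qquad s_1=D/(N-1).$$
The $I$-orbit $O_1\cap\Lambda^\perp$ has size $\nu N$, and its $P$-orbits are the cosets of $\Lambda$. So for $v$ in this orbit and $0\ne v'\in\Lambda$ we have $|z(v)|=|w|^{-m/N}$ and $|z(v+v')/z(v)-1|=|z(v)|^{\nu s_1}$. As $1+\nu s_1=N/m$, this says
\begin{equation}\label{size}
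|z(v+v')-z(v)|=|w|^{-1}=|z(v')|.
\end{equation}

{\it Step 3: additivity.} Call $(v,v')\in O_1\times O_0$ {\it admissible} if the vectors are linearly independent and, in the unitary case, orthogonal. Then $v$ and $v+v'$ are distinct elements of $O_1$, so
$$\epsilon(v,v')=\bigl(z(v+v')-z(v)\bigr)/z(v')$$
is a unit on $X$. There are three cases for its absolute value.

$\bullet$ If $v'\notin\Lambda$, then $v'\notin\Lambda^\perp$. So $v$ and $v+v'$ have different images in $M/\Lambda^\perp$, and $|\epsilon|=1$. If also $v\in\Lambda^\perp$, the residue of $\epsilon$ is $1$.

$\bullet$ If $v'\in\Lambda$ and $v\in\Lambda^\perp$, then $|\epsilon|=1$. This is \eqref{size} in the unitary case. In the symplectic case it holds because $P$ is trivial on $\Lambda$.

$\bullet$ If $v'\in\Lambda$ and $v\notin\Lambda^\perp$, then $v+v'\in Jv=Rv$ by Witt's theorem. So $|\epsilon|$ has one and the same value for all these pairs.

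The product of $\epsilon$ over an $\hat S$-orbit of pairs is a unit on $\A^1$, hence a constant. Therefore $|\epsilon|=1$ in the third case as well. So $\epsilon(v,v')$ has no zero or pole at any place over $\infty$, and is constant. Every orbit of admissible pairs contains one with $v\in\Lambda^\perp$ and $v'\notin\Lambda$, so $\epsilon=1$.

For $v',v''\in\Lambda$, expand $z(v+v'+v'')$ in two ways, with $v\notin\Lambda$ in the symplectic case and $v\in O_1\cap\Lambda^\perp$ in the unitary case. This gives additivity on $\Lambda$, and (ii) follows. The residue of $wz$ is then an additive injection $\Lambda\to k$ on which $I(\infty)$ acts through $\varpi^{-1}$. Its image is an $\F_N$-line, and a common scaling of $z$ gives (iii).
\end{proof}

The $I$-module $J$ embeds in $\Lambda\otimes_{\F_q}\Lambda$, respectively in $\Lambda\otimes_{\F_{q^2}}\overline\Lambda$. By (iii), its eigencharacters have the form $\varpi^{-(p^h+p^{h'})}$, where $p^h\le p^{h'}<N$ and $p^{h'-h}$ is a power of $q$, an odd power in the unitary case. Both $p^h+p^{h'}$ and $\nu j$, for $1\le j\le m$, lie in $[1,N-1]$. We conclude:
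\begin{equation}\label{allowed}
\begin{gathered}
\text{if $j\le m$, $p\nmid j$ and $\omega^{-j}$ occurs in $J\otimes k$, then $j=(q^i+1)/\nu$,}\\
\text{with $q^i<N$, and with $i$ odd in the unitary case.}
\end{gathered}
\end{equation}

\begin{thm}\label{symp}
In case {\rm(a)} of Theorem \ref{groups}, $f$ has the form in {\rm(K1)}. Conversely, if $f$ and $\chi$ are as in {\rm(K1)}, then we are in case {\rm(a)} for some power of $q$.
\end{thm}
\begin{proof}
In the situation of (K1), $G$ is finite, and only case (a) is compatible with $p$ and $D$. So $G$ comes from some $\Sp_{2n'}(q')$ with $q'^{n'}=q^n$. On $p$-elements of $\Sp_{2n}(q)$, the value $|2\varphi-1|^2$ is the number of fixed vectors in $M$, which is a power of $q$. On a transvection of $\Sp_{2n'}(q')$ it is $q^{2n}/q'$. So $q'$ is a power of $q$.

Now assume (a). Let $f'$ be the sum of those terms of $f$ whose exponents have the form $(q^i+1)/2$. We apply what was just proved to $f'$. If $f\ne f'$, then Corollary \ref{abelian} and \eqref{allowed} show that $\deg(f-f')$ has the form $(q^i+1)/2$, which is absurd.
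\end{proof}

\begin{thm}\label{unit}
Case {\rm(b)} of Theorem \ref{groups} holds if and only if $f$ and $\chi$ are as in {\rm(K2)}.
\end{thm}
\begin{proof}
In the situation of (K2), $p$ and $D$ determine $q$ and $n$. The only competitors in Theorem \ref{groups} are $\Ree(q)$ and $\Sp_6(2)$, with $n=3$. The second is larger than $\SU_3(3)$, and the first would have index $q+1$ in $\SU_3(q)$, which is impossible. So (b) holds.

Now assume (b). We may suppose that $(n,q)\ne(3,2)$, since otherwise every reduced $f$ has the required form. We first determine the $I(\infty)$-module $\Lambda^\perp$. Scalars preserving $O_i$ act on the cover $\G_m$ and fix both points at infinity, so they multiply $z$ by roots of unity. Hence $z(\Lambda)$ is an $\F_{q^2}$-space, and
$$E(Y)=\prod_{v'\in\Lambda}(Y-z(v'))=Y^N+\sum_{q^{2i}<N}e_iY^{q^{2i}}$$
has $e_i\in K$, $|e_i|\le|t|^{-1}$ and $te_0=-1+O(1/t)$. Let $v\in O_1\cap\Lambda^\perp$. By Proposition \ref{additive}, $I$ multiplies $E(z(v))$ by $(q+1)$-th roots of unity, and $|E(z(v))|=|w|^{-m}$. So $E(z(v))=\kappa w^{-m}(1+O(1/t))$ for some $\kappa\in k^\times$. Multiply by $w^N$ and put $x=wz(v)$. Since $mq^2>N$ and $D=N-m<N-1$, we obtain
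$$x^N-x=\kappa w^D+(\text{a term of absolute value}<1).$$
So the homomorphism $\sigma\mapsto\sigma v-v$ from $P(\infty)$ to $\Lambda=\F_N$ is the one defined by the equation $x^N-x=\kappa w^D$. The action of $I(\infty)$ on $\Lambda$ is known, and the action on $\Lambda^\perp/\Lambda$ is fixed by the determinant. An extension of these two modules is determined by its restriction to $P(\infty)$. Thus $\kappa^{N-1}$ determines $\Lambda^\perp$ up to semilinear isomorphism. The substitution $t\mapsto\eta t$, which replaces $f(x)$ by $f(x/\eta)$, multiplies $\kappa^{N-1}$ by $\eta^D$.

Let $f_0$ be the sum of the terms of $f$ allowed in (K2). Choose $\eta$ so that $f'=f_0(x/\eta)$ has the same invariant $\kappa^{N-1}$ as $f$. By Witt's theorem, after a semilinear isometry of $M$ the two homomorphisms $I(\infty)\to Q$ agree modulo $J$. This isometry does not change $\varphi$ on $p$-elements, where $\varphi$ depends only on the dimension of the fixed space. So the two homomorphisms differ on $P(\infty)$ by an equivariant $\delta:P(\infty)\to J$, and $H_1\cong H_1'\otimes\sL_{\psi(g(u))}$.

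If $g\ne0$, its degree $j$ satisfies $j/m\le D/(D-1)$, so $j\le m$. By Lemma \ref{exponents} and \eqref{allowed}, $j=(q^i+1)/(q+1)$ with $i\le n-2$ odd. As $q^{n-2}+1<D$, we have $j/m<D/(N-1)$. Lemma \ref{twist} now shows that $\deg(f-f')$ is $0$ or an allowed exponent less than $D$. In particular $\eta^D=1$, so we could have taken $\eta=1$. With that choice, $f-f_0$ has no allowed exponent, and hence $f=f_0$.
\end{proof}

\begin{thm}\label{ree}
In case {\rm(c)} of Theorem \ref{groups}, $f=\mathsf R_q(\eta x)+\eta'x$ for some $\eta\in k^\times$ and $\eta'\in k$.
\end{thm}
\begin{proof}
We keep $q_0=3^n$ and $e=q+1-3q_0$. Here $m=q-1$, and Lemma \ref{local} gives $P=U$ and $I=B$. The group $B$ consists of the substitutions
\begin{align*}
x&\mapsto\lambda x+b,\\
y&\mapsto\lambda^{q_0+1}y+\lambda b^{q_0}x+b',\\
z&\mapsto\lambda^{2q_0+1}z-\lambda^{q_0+1}b^{q_0}y+\lambda b^{2q_0}x+b''
\end{align*}
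over $\F_q$; see \cite[\S3]{GMQZ}. We have $e(2q_0+1)\equiv q_0$ modulo $q-1$. So by Lemma \ref{local}, after a field automorphism, $I(\infty)\to B$ has $\lambda=\omega^e$.

By Hilbert's Theorem 90 we can choose in turn $x,y,z\in\overline K$ on which $I(\infty)$ acts by these substitutions. Then
$$x^q-x=\alpha,\qquad y^q-y=x^{q_0}\alpha+\beta,\qquad z^q-z=x^{2q_0}\alpha-x^{q_0}\beta+\gamma,$$
where $\alpha,\beta,\gamma$ lie in the perfect closure of $k((1/u))$. Their exponents are congruent modulo $q-1$ to $2-3q_0$, $1-q_0$ and $q_0$ respectively. By the choice of $x,y,z$ we can make each of them a finite sum of terms $u^{d/3^i}$, with $d>0$ prime to $3$ and $i$ in a chosen set of representatives modulo $2n+1$. Such a term has slope $d/(q-1)$. All slopes are at most $D/(D-1)$, so in $\alpha$ we have $d\le q-1$. Listing these $d$ gives
$$\alpha=u^{2-3q_0}\sum_{i=0}^na_it^{1/3^i}.$$

We use the following description of slopes \cite[\S\S3, 6]{AS}. A finite Galois extension of $K$ has all slopes $\le s$ if and only if it splits over the disc of points $t+\tau$ with $|\tau|<|t|^{1-s}$. We work on the disc $|\tau|<1$. We write $\Delta$ for the increment from $t$ to $t+\tau$, and measure sizes by $\deg$, with $\deg u=1$. Terms of negative degree do not affect the splitting of an Artin--Schreier equation.

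We have $\deg\alpha\le e$, $\deg x\le e/q<1$ and $\deg\Delta\alpha<2-3q_0$. Also $\Delta x=-\Delta\alpha-(\Delta\alpha)^q-\cdots$. It follows that $\deg\Delta(x^{q_0}\alpha)<0$. So the slope bound applies to the equation $y^q-y=\beta$, and gives in the same way
$$\beta=u^{1-q_0}\sum_{j=1}^{n+1}b_jt^{1/3^j}.$$

Consider the extension obtained on replacing $\gamma$ by $0$. The trace of $z$ to $\F_3$ satisfies an Artin--Schreier equation with right side equivalent to
$$\Phi=x^{3q_0+2}-x^{2q_0+1}-x^{q_0}\beta.$$
The other characters of $Z(U)$ change only nonzero constants in what follows. In $\Delta\Phi$, the terms
$$x^{3q_0}(\Delta x)^2,\quad(\Delta x)^{3q_0}(x+\Delta x)^2,\quad\Delta(x^{2q_0+1}),\quad(\Delta x)^{q_0}(\beta+\Delta\beta)$$
have negative degree, by the bounds above and $\deg\beta\le1-q_0+(q-1)/3$. What is left is $2x^{3q_0+1}\Delta x-x^{q_0}\Delta\beta$. Up to terms of negative degree, this equals
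$$\sum_i\pm a_ix^{3q_0+1}u^{2-3q_0}\tau^{1/3^i}+\sum_j\pm b_jx^{q_0}u^{1-q_0}\tau^{1/3^j},$$
which is Artin--Schreier equivalent to $\Theta\tau$, where
$$\Theta=\sum_{i=0}^n\bigl(\pm a_ix^{3q_0+1}u^{2-3q_0}\bigr)^{3^i}+\sum_{j=1}^{n+1}\bigl(\pm b_jx^{q_0}u^{1-q_0}\bigr)^{3^j}.$$
So the largest slope of this extension is $1+\deg\Theta/(q-1)$ if $\deg\Theta>0$, and is at most $1$ otherwise.

If $a_0=0$, then $n\ge1$ and $\deg x<1/3$, so $\deg\Theta<0$. If $a_0\ne0$, then $\deg x=e/q$, and the nonzero terms of $\Theta$ have the distinct degrees $3^i/q$ and $3^{n+j}/q$. In that case $q-1+\deg\Theta$ is never an integer prime to $3$. Restoring $\gamma$ twists by a central character whose slope is $d/(q-1)$ with $3\nmid d$, so there is no cancellation. But the largest slope must be $(q-1+1/q)/(q-1)$. Therefore $a_0\ne0$, all other $a_i$ and all $b_j$ vanish, and $\gamma$ involves only $d\le q-1$, which means $d=1$.

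All this applies to $f'=\mathsf R_q(\eta x)$ as well, and we can choose $\eta$ to give the same $a_0$. Then $H_1\cong H_1'\otimes\sL_{\psi(g(u))}$ with $\deg g\le1$. The slopes of $\End^0(H_1')$ are at least $1/m$, since the first break of a $p$-extension of $k((1/u))$ is a positive integer. So $\deg(f-f')\le1$ by Lemma \ref{twist}.
\end{proof}

\begin{thm}\label{conway}
If $G=\Co_3$, then $f=a_{23}x^{23}+a_5x^5+a_1x$.
\end{thm}
\begin{proof}
Here $p=3$, $a=0$, $m=22$ and $|R|=3^5$. As $|P|\le3^7$, an element of order $11$ in $C$ centralizes $P/R$. Its centralizer in $\Co_3$ has order $22$, so $P=R$. The eigencharacters of $P$ are the $\omega^{-j}$ with $j=1,3,9,5,15$. Let $f'$ be the sum of the terms of $f$ of degrees $23$, $5$ and $1$. By (K4) the same description holds for $P'$. If $f\ne f'$, Corollary \ref{abelian} gives $\deg(f-f')\in\{1,5\}$, which is absurd.
\end{proof}

\section{Determination of the monodromy groups}
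\begin{thm}\label{main}
Let $p$ be any prime, $\chi$ a nontrivial multiplicative character, and $f\in\overline{\F_p}[x]$ a reduced polynomial of degree $D\ge3$. The geometric monodromy group $G$ of $\sF(f,\chi)$ is finite if and only if one of the following holds, where $q$ is a power of $p$ and the leading coefficient shown is nonzero.
\begin{enumerate}[\rm(i)]
\item $p$ is odd, $\chi=\chi_2$ and $f=\sum_{i=0}^na_ix^{(q^i+1)/2}$. If $q$ is taken as large as possible, $G$ is the image of $\Sp_{2n}(q)$ in a Weil representation.
\item $\chi^{q+1}=1$ and $f=\sum_{i\le n,\ i\text{ odd}}a_ix^{(q^i+1)/(q+1)}$, with $n\ge3$ odd. Then $G$ is the image of $\SU_n(q)$ in a Weil representation.
\item $p$ is odd, $\chi=\chi_2$ and $f=a_0x+x^{-1}\bigl(\sum_{i=1}^na_ix^{p^i}\bigr)^2$. Then $G=\Alt_{2p^n}$.
\item $p=3$, $\chi=\chi_2$ and $f=\mathsf R_q(\eta x)+\eta'x$, with $\eta\ne0$, $q$ an odd power of $3$, and $\mathsf R_q$ as in Theorem \ref{reeexists}. Then $G=\Ree(q)$.
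\item $p=3$, $\chi=\chi_2$ and $f=a_7x^7+a_5x^5+a_1x$ is not as in {\rm(ii)} or {\rm(iv)}. Then $G=\Sp_6(2)$.
\item $p=3$, $\chi=\chi_2$ and $f=a_{23}x^{23}+a_5x^5+a_1x$. Then $G=\Co_3$.
\end{enumerate}
In all other cases $G$ is as follows.
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{6}
\item If $\chi=\chi_2$ and $f$ is odd, then $G=\SO_D$, unless $f=a_7x^7+a_5x^5+a_3x^3+a_1x$ with $25a_5^2=84a_3a_7$, in which case $G=G_2$.
\item Otherwise $G=\SL_D$ or $\mu_p\times\SL_D$, according as $\det\sF(f,\chi)$ is trivial or not.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $G$ is finite. Theorem \ref{groups}, together with Theorems \ref{symp}, \ref{unit}, \ref{ree} and \ref{conway}, gives one of (i)--(vi). For $\Sp_6(2)$ we use that $f$ is odd and reduced.

Conversely, $G$ is finite in (i)--(vi) by Section 3, since the substitutions in (iv) amount to affine changes of $t$. The groups in (i) and (ii) are given by Theorems \ref{symp} and \ref{unit}, and those in (iv) and (vi) by Section 3. In (iii), $G$ lies in the symmetric group of degree $2p^n$, and the only such group in Theorem \ref{groups} with this $p$ and $D$ is $\Alt_{2p^n}$; note that $\Alt_6=\PSL_2(9)$. In (v), the other candidates $\SU_3(3)$ and $\Ree(3)$ are excluded by Theorems \ref{unit} and \ref{ree}.

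Now let $G$ be infinite, so that $G^0$ is simple and irreducible. We view $G$ as a complex group.

Suppose that $V$ is self-dual. Then $G\le\SO_D$ with $D$ odd. Take a maximal compact subgroup containing $I$, and a real unit vector $v\in V_0$. The tangent space at $v$ to the orbit of $v$ is a nonzero $I$-submodule of $v^\perp$, hence is all of it. So the compact group is transitive on the even-dimensional sphere, and by \cite{Bor} $G$ is $\SO_D$, or $G_2$ with $D=7$.

For $D=7$, the group is $G_2$ exactly when $\wedge^3V$ has an invariant. The criterion for this is due to Katz \cite{Ka-NG2}, and we recall a proof. Up to sign, the trace of Frobenius on $\wedge^3\sF(f,\chi_2)$ at $t$ is the coefficient of $T^3$ in the $L$-function. This is a sum over monic cubics with roots $x_i$ and elementary symmetric functions $e_1,e_2,e_3$. Summing over $t\in E$ imposes $e_1=0$, and then
$$\sum_if(x_i)=e_3\,F(e_2),\qquad F(y)=7a_7y^2-5a_5y+3a_3.$$
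The total has absolute value $(\#E)^{3/2}\bigl|\sum_{y\in E}\chi_2(F(y))\bigr|$. By \cite{De}, there is an invariant exactly when this has order $(\#E)^{5/2}$, that is, when $F$ has discriminant zero. This proves (vii).

Suppose that $V$ is not self-dual. Then neither is $V|_{G^0}$, so $G=G^0Z$. Lemma \ref{dim} applied to the adjoint representation gives $D\le\dim G^0+1$. If $G^0\ne\SL_D$, then up to duality $V$ is one of the following \cite{Lu2}:
\begin{itemize}
\item $\Sym^2$ of $\SL_n$ with $n\ge3$, or $\wedge^2$ of $\SL_n$ with $n\ge5$;
\item $\wedge^3$ of $\SL_7$ or $\SL_8$, or a half-spin representation of $D_5$ or $D_7$;
\item the $27$-dimensional representation of $E_6$.
\end{itemize}
For the classical groups, Lemma \ref{dim} applied to the natural module gives a contradiction, unless $p$ divides the order of the center of the simply connected cover. As $p\nmid D$, this leaves $p=2$ and $V=\Sym^2A$ or $\wedge^2A$, with $\dim A\equiv2\pmod4$.

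In that case the tensor spanning $V_0$ is nondegenerate, for otherwise its support would give a submodule strictly between $V_0$ and $V$. The preimage of $P$ in $\GL(A)$ is a $2$-group preserving this tensor. As $\dim V^P=1$, the module $A$ is orthogonally indecomposable for this group. So it is irreducible, or the sum of an irreducible module and its dual. Then $\dim A$ is a power of $2$, a contradiction.

For $E_6$ we have $D-1=26$, $p\ne3$ and $R\le G^0$. We use the facts on $p$-subgroups in \cite{Gri}. If $p=2$, then $R$ has rank $12$, which exceeds the $2$-rank of $E_6$. If $p=13$, then $P$ is nonabelian, although $13$ does not divide the order of the Weyl group. Otherwise $R$ lies in a maximal torus and has distinct eigencharacters on $V$, so this torus is its connected centralizer. Then $c$ gives an element of the Weyl group of order divisible by $13$, which is impossible.

Thus $G^0=\SL_D$, and (viii) follows from Lemma \ref{dim}(ii).
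\end{proof}

\begin{cor}
A sporadic simple group is a composition factor of the monodromy group of $\sF(f,\chi)$ if and only if $p=3$, $\chi=\chi_2$ and $f=a_{23}x^{23}+a_5x^5+a_1x$. The monodromy group is then $\Co_3$.
\end{cor}

\begin{rmk}
The family (iii) is in general not a linear space of polynomials, so it is not seen by letting coefficients vary independently. For example, in characteristic $3$ the polynomial $x^{17}+sx^{11}+s'x^5$ gives finite monodromy with $\chi_2$ exactly when $s'=s^2$, and the group is then $\Alt_{18}$. In (iv), the polynomial $\mathsf R_q$ is specified by its local system rather than by a formula.
\end{rmk}

\end{document}
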